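\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}

\title{Curvature of Poisson pencils beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov attached a curvature $2$-form to a generic Poisson pencil on a $3$-manifold. It can be obtained from the Blaschke curvature, from an explicit formula, or from a compatible connection, and it vanishes exactly for flat pencils. We construct the curvature form in every dimension $2n+1$, with all three descriptions, and determine what its vanishing means. Germs of Poisson pairs of zero curvature are classified by vectors in $\R^{n-1}$ up to scale, the zero vector being the flat pair. For $n\ge2$, no natural $2$-form can detect flatness.

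We also compute the curvature of Kronecker pencils with $r$ blocks of equal size. For blocks of size five, the webs of zero curvature correspond bijectively to $r$-dimensional Jordan algebras.
\end{abstract}
\centerline{MSC: 37K10, 53D17, 53A60, 17C50}

\section{Introduction}
A \emph{Poisson pair} consists of two Poisson tensors $P,Q$ whose linear combinations are all Poisson. These combinations form a \emph{pencil}, which is called \emph{flat} if $P$ and $Q$ are constant in suitable local coordinates. By the work of Gelfand, Zakharevich and Turiel \cite{GZ,T1}, the local geometry of a generic pencil in odd dimension is that of a one-parameter family of foliations, called its Veronese web.

In dimension three, Izosimov \cite{I1} used the Blaschke curvature of this web to define a $2$-form $\Theta$. He expressed $\Theta$ through $P$, $Q$ and their derivatives, identified it with the trace of the curvature of a compatible torsion-free connection, and showed that $\Theta=0$ is equivalent to flatness.

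Flatness criteria in higher dimensions were found later. A generic pencil is flat if and only if it has a local invariant density (Izosimov \cite{I2}). In dimension at least five, it is enough that a certain linear system be consistent (Turiel \cite{T2}). Kry\'nski \cite{K1,K2} constructed canonical connections for Veronese webs and for Kronecker webs with equal blocks, and characterized flat Veronese webs by the torsion. The form $\Theta$ itself is defined in \cite{I2} only when the linear system is consistent, which in dimension at least five means only for flat pencils. It is suggested there that the three-dimensional interpretations of $\Theta$ should have analogues in any odd dimension.

We show that they do, for all generic pencils. The web contains many surfaces carrying planar $3$-webs, and their Blaschke curvatures turn out to be restrictions of a single closed $2$-form. This form has an explicit expression (Theorem \ref{curv}) and is a multiple of the trace of the curvature of suitable compatible connections (Theorem \ref{conn}).

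One would like $\Theta=0$ to be equivalent to flatness again. This is false from dimension five on, and we find all the exceptions (Theorem \ref{zero}). Their webs are the ones that Panasyuk \cite{P2} obtained from rational interpolation. Moreover, no other natural $2$-form does better (Theorem \ref{nogo}).

The same computation applies in any corank, provided the Kronecker blocks have equal size, and it leads to Jordan algebras (Theorem \ref{high}). We also prove the statement on linearizations suggested in \cite{I1}, for generic linearizations (Proposition \ref{lin}).

Our method is to compare structure equations that are regular at $\lambda=0$ with those regular at $\lambda=\infty$. This is an infinitesimal version of the twistor description of Veronese webs; see \cite{DK,K2}.

\section{Basics of Kronecker pencils and webs}
All objects are real and $C^\infty$. Put $P_\lambda=P+\lambda Q$ and $W=\R^r$. A prime denotes $\partial/\partial\lambda$, and $\Res$ is the coefficient of $\lambda^{-1}$.

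\begin{definition}
A pencil has \emph{type} $(n,r)$, where $n,r\ge1$, if at every point its Jordan--Kronecker normal form consists of $r$ Kronecker blocks of size $2n+1$. Pencils of type $(n,1)$ are called \emph{generic}.
\end{definition}

Thus a pencil is generic if all its non-zero complex members have corank one.

For a pencil of type $(n,r)$ on $M$, the tangent spaces to the symplectic leaves of all the $P_\lambda$ intersect in an integrable distribution $\A$, the \emph{axis}. Let $\pi$ be the projection onto its local leaf space $N$. The symplectic foliation of $P_\lambda$ projects to a foliation $\ker\theta(\lambda)$, where
$$\theta(\lambda)=\theta_0+\lambda\theta_1+\dots+\lambda^n\theta_n$$
is a $W$-valued $1$-form and the components of $\theta_0,\dots,\theta_n$ form a coframe on $N$. The form $\theta$ is unique up to multiplication by a $\mathrm{GL}(W)$-valued function independent of $\lambda$. To find it, one restricts the kernels of the $P_\lambda$ to any transversal to $\A$, so no Casimir functions are needed.

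Such a family of foliations is a \emph{web of type} $(n,r)$. Isomorphisms of webs preserve each foliation. A web is \emph{flat} if $\theta$ can be chosen closed.

\begin{theorem}[Gelfand--Zakharevich, Turiel; see \cite{GZ,T1} and {\cite[Section 8]{P1}}]\label{GZT}
Every germ of a web of type $(n,r)$ comes from a Poisson pair. Two germs of pairs with isomorphic webs are isomorphic if $r=1$, or if the webs are flat, or in the analytic category.
\end{theorem}

\begin{definition}
Let $p$ be a polynomial of degree $n-1$ with simple real roots $\lambda_1,\dots,\lambda_{n-1}$. A \emph{$p$-slice} is a leaf of $\bigcap_i\ker\theta(\lambda_i)$.
\end{definition}

A slice has dimension $2r$, and on it
$$\theta=p\,\eta,\qquad \eta=\eta_0+\lambda\eta_1 .$$
So it carries a web of type $(1,r)$. For $n=1$, the slice is $N$ itself.

For $r=1$, any three foliations of a slice form a planar $3$-web. There is a unique $1$-form $\gamma$ with $\dd\eta_i=\gamma\wedge\eta_i$, and we call $2\,\dd\gamma$ the \emph{Blaschke curvature} of the slice. This normalization agrees with the examples in \cite{I1}. The curvature vanishes if and only if the $3$-web is hexagonal \cite{BB}.

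\section{Curvature form}
Let the pencil be generic, and let $\Omega=\dd x^1\wedge\dots\wedge\dd x^{2n+1}$ in local coordinates. The contraction of $\Omega$ with $P_\lambda^{\wedge n}$ is a $1$-form $\omega(\lambda)=\sum_{j=0}^n\lambda^j\omega_j$ that spans $\ker P_\lambda$. Choose $1$-forms $\xi^P,\xi^Q$ solving the linear algebraic equations
\begin{equation}\label{xi}
\sum_jP^{ij}\xi^P_j=\sum_j\frac{\partial P^{ij}}{\partial x^j},\qquad
\sum_jQ^{ij}\xi^Q_j=\sum_j\frac{\partial Q^{ij}}{\partial x^j}.
\end{equation}

\begin{theorem}\label{curv}
Let $(P,Q)$ be a generic pair on a manifold of dimension $2n+1$.
\begin{enumerate}
\item There is a unique $2$-form on $N$ whose restriction to every slice is the Blaschke curvature of that slice. Its pull-back $\Theta$ to $M$ depends only on the pencil.
\item Equations \eqref{xi} are solvable, and $\xi^P-\xi^Q=\sum_{j=0}^nt_j\omega_j$ for unique functions $t_j$. For any choice of solutions,
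\begin{equation}\label{main}
\Theta=2\,\dd\Big(n\,\xi^Q+\sum_{j=1}^nj\,t_j\,\omega_j\Big).
\end{equation}
\item Define a tensor $C$ on $N$ by $\dd\theta(\lambda)(X,Y)=\theta(\lambda)(C(X,Y))$, and put $c(X)=\tr C(X,\cdot)$. Then $\Theta=2\,\pi^*\dd c$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{pf1}.

\begin{definition}
We call $\Theta$ the \emph{curvature form} of the pencil, and $t=(t_1,\dots,t_{n-1})$ the \emph{torsion} of the pair.
\end{definition}

The torsion does not depend on the choice of $\xi^P,\xi^Q$. A change of coordinates multiplies it by a non-vanishing function. For $n=1$ there is no torsion, and $\Theta$ is the form of \cite{I1}.

\section{Connections compatible with a Poisson pencil}
For $n\ge2$, a compatible torsion-free connection makes the linear system of \cite{T2} consistent, so it exists only for flat pencils. We therefore weaken the condition on the torsion.

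\begin{definition}
A connection $\nabla$ is \emph{admissible} if $\nabla P=\nabla Q=0$, its torsion satisfies $\Tor(\A,TM)\subset\A$, and the tensor induced by $\Tor$ on $TM/\A$ is trace-free.
\end{definition}

\begin{theorem}\label{conn}
Every generic pencil in dimension $2n+1$ has an admissible connection. The curvature tensor $R$ of any such connection satisfies
$$\Theta(X,Y)=-2n\tr R(X,Y).$$
\end{theorem}

Compatible torsion-free connections are admissible, so for $n=1$ this contains the relation found in \cite{I1}. The proof is in Section \ref{pf1}.

\section{Pencils of zero curvature}
Let $0\le d\le n/2$. Consider pairs of real polynomials $f,g$ of degrees at most $n-d$ and $d$ which, as binary forms of these degrees, have no common zero in $\mathbb{C}\mathrm P^1$. Up to a common factor, they form an open subset of $\R\mathrm P^{n+1}$.

The form $\theta=g\,\dd f-f\,\dd g$ defines a web $\W_{n,d}$ of type $(n,1)$ on this set. Indeed, $(\dot f,\dot g)\mapsto g\dot f-f\dot g$ maps onto the polynomials of degree at most $n$, with kernel $\R(f,g)$. The leaves are the hyperplanes $f(\lambda):g(\lambda)=\mathrm{const}$. These are the webs of \cite{P2}, and $\W_{n,0}$ is flat.

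\begin{theorem}\label{zero}
Let $(P,Q)$ be a generic pair in dimension $2n+1$, and let $x\in M$.
\begin{enumerate}
\item $\Theta$ vanishes near $x$ if and only if the germ of the web at $\pi(x)$ is isomorphic to a germ of some $\W_{n,d}$. The number $d$ is unique, and the pencil is flat near $x$ if and only if $d=0$.
\item Two germs of pairs with $\Theta=0$ are isomorphic if and only if their torsions at the base points differ by a non-zero factor. Every vector in $\R^{n-1}$ occurs as such a torsion.
\end{enumerate}
In particular, the pencil is flat near $x$ if and only if $\Theta=0$ near $x$ and $t$ vanishes at the single point $x$.
\end{theorem}

So there is no non-flat germ of zero curvature in dimension three, and exactly one in dimension five. In general such germs form the space $\R\mathrm P^{n-2}$.

A \emph{natural $2$-form} is a rule that assigns a $2$-form to every generic pencil of a given dimension and commutes with local diffeomorphisms. It must not depend on the generators of the pencil. No regularity of the rule is assumed.

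\begin{theorem}\label{nogo}
For $n\ge2$, every natural $2$-form vanishes identically on the non-flat pencils with web $\W_{n,1}$. Hence three is the only dimension in which flatness of generic pencils is equivalent to the vanishing of a natural $2$-form.
\end{theorem}

Both theorems are proved in Section \ref{pf2}.

\section{Curvature of linear pencils}
\begin{example}
Fix non-zero numbers $m_0,\dots,m_n$. Let the abelian Lie algebra $\{z\in\R^{n+1}:\sum m_iz_i=0\}$ act on an abelian ideal with basis $x_0,\dots,x_n$ by $[z,x_i]=z_ix_i$. The argument translation pencil $\{z,x_i\}_\lambda=z_i(x_i+\lambda)$ is generic where the $x_i$ are distinct. Its web is given by
$$\theta=\sum_im_iu_i\,\dd x_i,\qquad u_i=\prod_{j\ne i}(\lambda+x_j).$$
We have $\dd\theta(\partial_i,\partial_k)=(m_k-m_i)(u_i-u_k)/(x_k-x_i)$. Therefore
$$c(\partial_i)=\sum_{k\neq i}\frac{1-m_i/m_k}{x_i-x_k},\qquad
\Theta=2\sum_{j<k}\Big(\frac{m_j}{m_k}-\frac{m_k}{m_j}\Big)\frac{\dd x_j\wedge\dd x_k}{(x_j-x_k)^2}.$$
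For $n=1$ and $(m_0,m_1)=(a,-1)$, this is the expression with coefficient $2(1-a^2)/a$ found in \cite{I1}.

The curvature vanishes exactly when all the $|m_i|$ are equal. Suppose that $d\le n/2$ of the $m_i$ equal $-1$ and the others equal $1$. Write $\prod(\lambda+x_i)^{m_i}=f_0/g$ with $f_0,g$ monic, and put $f=f_0-\lambda^{n+1-2d}g$. Then $\deg f\le n-d$ and $\theta=g\,\dd f-f\,\dd g$, so the web is $\W_{n,d}$. Thus every $d$ occurs for a linear pencil.
\end{example}

\section{Curvature in higher corank}\label{higher}
Let $\g_m$, $m\ge-1$, be the space of polynomial vector fields on $W$ that are homogeneous of degree $m+1$. Thus $\g_{-1}=W$ and $\g_0\cong\mathfrak{gl}(W)$. An element $\tau\in\g_1$ is the same as a commutative product on $W$, with $z\cdot z=\tau(z)$. Brackets of vector-valued forms carry the usual signs, so the bracket of two $1$-forms is symmetric. Subscripts such as ${\ge0}$ or $-j$ select powers of $\lambda$.

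\begin{statement}\label{str}
For a web of type $(n,r)$ with a chosen $\theta$, there are unique functions
$$T=\sum_{j=1}^{n-1}\tau_j\lambda^{-j},\quad\tau_j\in\g_1,\qquad S=\sum_{j=1}^{2n-1}S_j\lambda^{-j},\quad S_j\in\g_2,$$
and unique $1$-forms $a_\pm,b_\pm$ with values in $\g_0,\g_1$ respectively, with the following properties. The forms $a_+,b_+$ are polynomial in $\lambda$, the forms $a_-,\lambda^nb_-$ are polynomial in $\lambda^{-1}$, and, with $\bar a=\hf(a_++a_-)$,
\begin{align}
\dd\theta&=[a_\pm,\theta],& a_+-a_-&=[T,\theta],\label{s1}\\
\dd a_\pm&=\hf[a_\pm,a_\pm]+[b_\pm,\theta],& b_+-b_-&=\dd T+[T,\bar a]+[S,\theta].\label{s2}
\end{align}
\end{statement}

\begin{proof}
The components of $\theta,\theta_1,\dots,\theta_n$ are a basis of $1$-forms over functions polynomial in $\lambda$. Up to sign, the operator $[\,\cdot\,,\theta]$ is the de Rham differential in $z\in W$, with $\dd z$ replaced by $\theta$. The polynomial Poincar\'e lemma therefore gives two facts.
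\begin{itemize}
\item A $W$-valued form is in the image if and only if it vanishes on $\ker\theta(\lambda)$ for all $\lambda$.
\item For $m\ge0$, a $\g_m$-valued form in the kernel is in the image, and a $\g_m$-valued function in the kernel is zero.
\end{itemize}
The same holds over Laurent polynomials, and over polynomials in $\lambda^{-1}$ with $\lambda^{-n}\theta$ in place of $\theta$.

Integrability now gives $a_\pm$, and their difference is $[T,\theta]$ for a Laurent polynomial $T$. The freedom in $a_\pm$ changes $T$ by arbitrary terms of degrees $\ge0$ and $\le-n$. It is used up by normalizing $T$.

The identity $\dd^2\theta=0$ says that $\dd a_\pm-\hf[a_\pm,a_\pm]$ is in the kernel, which gives $b_\pm$. Subtracting the two equations yields
$$[b_+-b_-,\theta]=\dd[T,\theta]-[\bar a,[T,\theta]]=[\dd T+[T,\bar a],\theta].$$
This gives $S$. The freedom in $b_\pm$ removes its terms of degrees $\ge0$ and $\le-2n$, and is then used up.
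\end{proof}

By \eqref{s1}, there is a $1$-form $\beta$ independent of $\lambda$ such that
\begin{equation}\label{beta}
a_+=\beta+[T,\theta]_{\ge0},\qquad a_-=\beta-[T,\theta]_{<0}.
\end{equation}
The constant term of \eqref{s2} for $a_-$ reads
\begin{equation}\label{dbeta}
\dd\beta=\hf[\beta,\beta]+[(b_-)_{-n},\theta_n].
\end{equation}
Under a change of $\theta$, the form $\beta$ transforms as a connection and the \emph{torsion} $\tau=(\tau_1,\dots,\tau_{n-1})$ as a tensor.

\begin{statement}\label{slice}
On a $p$-slice, put $U=(pT)_{\ge0}$, $V=(pT)_{<0}$ and $\gamma=\beta+[\Res V,\eta_1]$. Then $\dd\eta=[\gamma,\eta]$, and the curvature $K=\dd\gamma-\hf[\gamma,\gamma]$ equals
$$K=[[\Res Z,\eta_1],\eta_0],\qquad Z=p^2S-\hf[U,V].$$
\end{statement}

\begin{proof}
On the slice, $a_+=\gamma+[U,\eta]$ and $a_-=\gamma-[V,\eta]$. Let $Y$ be a $\g_1$-valued function. Applying $\ad_Y$ once and twice to $[\eta,\eta]=0$ gives
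$$[[Y,\eta],\eta]=0,\qquad [[Y,\eta],[Y,\eta]]=-[\ad_Y^2\eta,\eta].$$
Hence $\dd\eta=[\gamma,\eta]$, and the curvature of $\gamma+[Y,\eta]$ is $K+[\dd Y+[Y,\gamma]+\hf\ad_Y^2\eta,\eta]$. By \eqref{s2}, $K=[k_\pm,\eta]$, where
$$k_+=pb_+-\dd U-[U,\gamma]-\hf\ad_U^2\eta,\qquad k_-=pb_-+\dd V+[V,\gamma]-\hf\ad_V^2\eta .$$
Substituting $\bar a=\gamma+\hf[U-V,\eta]$ in \eqref{s2}, we get $k_+-k_-=[Z,\eta]$. Since $k_+$ is polynomial and $k_-=O(\lambda^{-1})$, it follows that $k_+=[Z_{\ge0},\eta]+[\Res Z,\eta_1]$. Now take the bracket with $\eta$.
\end{proof}

The form $\gamma$ is the Chern connection of the slice, and the slice is flat exactly when $K=0$. We say that a web has \emph{zero curvature} if all its slices are flat. For $r=1$ this means $\Theta=0$.

\begin{theorem}\label{high}
Consider webs of type $(n,r)$.
\begin{enumerate}
\item The curvature is zero if and only if $S=0$ and $[\tau_i,\tau_j]=0$ for all $i,j$.
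\item A germ of zero curvature is determined by the $\mathrm{GL}(W)$-orbit of its torsion at the base point. The corresponding pencil is flat if and only if this torsion vanishes.
\item If the curvature is zero, then every linear combination of the $\tau_j$ is a Jordan product.
\item If $\tau_1,\dots,\tau_{n-1}\in\g_1$ and $W$ generate a Lie algebra contained in $\g_{-1}\oplus\g_0\oplus\g_1$, then $\tau$ is the torsion of a germ of zero curvature.
\item For $n=2$, the torsion gives a bijection between isomorphism classes of germs of zero curvature and isomorphism classes of $r$-dimensional real Jordan algebras, not necessarily unital.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{pf3}.

\begin{remark}
The classification is thus complete when $r=1$ or $n\le2$. For $n\ge3$ and $r\ge2$, we do not know whether the sufficient condition in part 4 is necessary. Pencils with blocks of unequal sizes are not treated here.
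\end{remark}

\section{Flatness and singularities}
For any Poisson pair and any point $x$, the linear part of $P$ makes $\mathfrak k=\ker P(x)$ a Lie algebra, and $Q(x)$ restricts to a $2$-cocycle on it. The resulting linear pencil on $\mathfrak k^*$ is the \emph{linearization} \cite{BI}. The next statement was observed in \cite{I1} in dimension three and suggested there in general.

\begin{statement}\label{lin}
Let a pencil of any dimension be flat near every point of a dense open set. Then its linearization at any point is flat wherever it is generic.
\end{statement}

\begin{proof}
By Weinstein's splitting theorem, $P=P^0+P^1(w)$ in coordinates $(u,w)$, where $P^0$ is constant and symplectic in $u$, and $P^1(0)=0$. Substitute $(\varepsilon u,\varepsilon^2w)$ for $(u,w)$, and multiply $P,Q$ by $\varepsilon^2,\varepsilon^4$. The resulting pair is smooth in $\varepsilon$. At $\varepsilon=0$ it is the product of $(P^0,0)$ with the linearization.

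Let the linearization be generic at $w_0$. Near $(0,w_0)$ and for small $\varepsilon$, the two tensors have no common kernel. So the only possible solution $\xi^P=\xi^Q=\xi_\varepsilon$ of \eqref{xi} is given by a left inverse, and is smooth in all variables.

For $\varepsilon\ne0$, flat charts show that $\xi_\varepsilon$ is a closed solution on a dense set. By continuity, $\xi_0$ is a closed solution. Its restriction to $u=0$ is a closed solution for the linearization. Thus $t=0$ and $\Theta=0$ for the linearization, which is flat by Theorem \ref{zero} (or by \cite{I2}).
\end{proof}

\section{Proof of Theorems \ref{curv} and \ref{conn}}\label{pf1}
For $r=1$, use the basis $\frac{(-z)^{m+1}}{(m+1)!}\partial_z$ of $\g_m$. Then \eqref{s1} and \eqref{s2} become scalar equations:
\begin{equation}\label{sc}
\dd\theta=a_\pm\wedge\theta,\quad \dd a_\pm=b_\pm\wedge\theta,\quad a_+-a_-=T\theta,\quad b_+-b_-=\dd T+T\bar a+S\theta .
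\end{equation}

\paragraph{The Blaschke curvatures.}
Since $[U,V]=0$, Proposition \ref{slice} gives $\dd\gamma=-\Res(p^2S)\,\eta_0\wedge\eta_1$. On a slice, $\theta\wedge\theta'=p^2\eta_0\wedge\eta_1$. Hence
\begin{equation}\label{res}
-2\Res(S\,\theta\wedge\theta')=-2\sum_{i<j}(j-i)S_{i+j}\,\theta_i\wedge\theta_j
\end{equation}
has the required restrictions. This form vanishes if and only if $S=0$.

For uniqueness, use $\theta$ to identify tangent vectors with polynomials of degree at most $n$. The tangent plane of a $p$-slice is spanned by $p$ and $\lambda p$. Suppose that a $2$-form $\Xi$ satisfies $\Xi(p,\lambda p)=0$ for an open set of $p$. Then this holds for all $p$, and polarization gives $\Xi(\lambda^i,\lambda^{j+1})=\Xi(\lambda^{i+1},\lambda^j)$. So $\Xi(\lambda^i,\lambda^j)$ depends only on $i+j$. It is then symmetric, hence zero.

A change of generators of the pencil acts on $\lambda$ by a M\"obius transformation. For an open set of $p$, it preserves the slices and their Blaschke curvatures. This proves part 1 of Theorem \ref{curv}.

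\paragraph{A primitive.}
Define $\alpha$ by
$$n\alpha=n\beta+\Res(T\theta')=n\beta+\sum_jj\,\tau_j\theta_j .$$
Using \eqref{sc} and $\dd\theta'=\bar a'\wedge\theta+\bar a\wedge\theta'$, we obtain
$$\dd\Res(T\theta')=\Res\big((b_+-b_-)\wedge\theta'-S\,\theta\wedge\theta'+\bar a'\wedge(a_+-a_-)\big).$$
By \eqref{dbeta}, the first term has residue $-n\,\dd\beta$. The last term equals
$$\hf\big(a_+'\wedge a_+-a_-'\wedge a_--(a_+\wedge a_-)'\big)$$
and has no residue. Comparing with \eqref{res}, we get
\begin{equation}\label{alpha}
\Theta=2n\,\pi^*\dd\alpha .
\end{equation}

\paragraph{The formula in coordinates.}
The right-hand sides of \eqref{xi} are the divergences of $P$ and $Q$ with respect to $\Omega$, and make sense for any volume form. In Darboux coordinates for $P$, let $\Omega$ have density $\rho$, and let $y$ be the Casimir coordinate. Then $\omega_0$ is a constant multiple of $\rho\,\dd y$, and the divergence of $P$ is $P\,\dd\log|\rho|$. So \eqref{xi} is solvable and is equivalent to
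$$\dd\omega_0=\xi^P\wedge\omega_0,\qquad \dd\omega_n=\xi^Q\wedge\omega_n .$$

The $1$-form in \eqref{main} does not change if we add a multiple of $\omega_0$ to $\xi^P$ or a multiple of $\omega_n$ to $\xi^Q$. If $\Omega$ is multiplied by a function $\rho$, we may add $\dd\log|\rho|$ to both $\xi^P$ and $\xi^Q$. This preserves the forms $t_j\omega_j$ and the right-hand side of \eqref{main}.

We may therefore choose $\Omega$ so that $\omega=\pi^*\theta$. Omitting $\pi^*$, we can then take $\xi^Q=\beta$ and $\xi^P=a_+(0)=\beta+\sum\tau_j\theta_j$. Thus $t_j=\tau_j$ for $0<j<n$, and $t_0=t_n=0$. Part 2 follows from \eqref{alpha}.

\paragraph{The trace.}
By \eqref{beta},
$$\dd\theta=\Big(\beta+\sum_j\tau_j\sum_{m\ge j}\lambda^{m-j}\theta_m\Big)\wedge\theta .$$
The term $\beta\wedge\theta$ contributes $n\beta$ to $c$. Evaluate the form $\sum_{m\ge j}\lambda^{m-j}\theta_m\wedge\theta$ on $(X,\lambda^k)$. The coefficient of $\lambda^k$ in the result is $\theta_j(X)$ for $k<j$, and zero for $k\ge j$. So this form contributes $j\theta_j$. Hence $c=n\alpha$, which proves part 3.

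\paragraph{Connections.}
Keep $\omega=\pi^*\theta$. Let $\nabla P=\nabla Q=0$, and write $\nabla\Omega=\varphi\otimes\Omega$. Then $\nabla\omega=\varphi\otimes\omega$, so
$$\omega(\Tor)=\dd\omega-\varphi\wedge\omega .$$
Thus $\Tor(\A,TM)\subset\A$ if and only if $\varphi|_\A=0$. In that case, the trace of the induced tensor is $n(\pi^*\alpha-\varphi)$. So $\nabla$ is admissible if and only if $\varphi=\pi^*\alpha$. Since $\tr R=-\dd\varphi$, the formula of Theorem \ref{conn} follows from \eqref{alpha}.

For existence, take a local frame $X_0,\dots,X_n,Y_1,\dots,Y_n$ in which $P=\sum Y_i\wedge X_i$ and $Q=\sum Y_i\wedge X_{i-1}$. The connection for which this frame is parallel is compatible. Let $H$ be the endomorphism equal to $1$ on the $X_i$ and to $-1$ on the $Y_i$. It annihilates $P$ and $Q$ as a derivation, and $\tr H=1$. Adding $\psi\otimes H$ to the connection preserves compatibility and changes $\varphi$ by $-\psi$. So we can arrange $\varphi=\pi^*\alpha$. Admissibility is an affine condition, so a partition of unity gives a global connection. \qed

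\section{Proof of Theorems \ref{zero} and \ref{nogo}}\label{pf2}
The slices of $\W_{n,d}$ lie in projective planes, and their foliations are pencils of lines. Three pencils of lines form a hexagonal web. So $\Theta=0$ for $\W_{n,d}$.

\paragraph{A bundle attached to the torsion.}
For $T=\sum_{j=1}^{n-1}\tau_j\lambda^{-j}$ with real coefficients, let $E_T$ be the extension of $\mathcal O$ by $\mathcal O(-n)$ on the projective line with transition map $(y,z)\mapsto(y,z+\hf Ty)$. Sections of $E_T(k)$ are pairs of polynomials $(y,z)$ with
$$y=O(\lambda^k),\qquad z+\hf Ty=O(\lambda^{k-n})\qquad(\lambda\to\infty).$$
By the Birkhoff--Grothendieck theorem, which holds over $\R$ \cite{HM}, we have $E_T\cong\mathcal O(d-n)\oplus\mathcal O(-d)$ for a unique $d\le n/2$. Here $d\ge0$, because $E_T(-1)$ has no non-zero sections. Also, $d=0$ if and only if $T=0$, and $d$ does not change when $T$ is rescaled.

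A splitting is given by sections $(f,z_1)$ of $E_T(n-d)$ and $(g,z_2)$ of $E_T(d)$ with $gz_1-fz_2=1$. This identity shows that $f,g$ have no common zero, even at infinity. So $[f:g]$ is a point of $\W_{n,d}$.

\paragraph{The torsion of the models.}
At any point $[f:g]$ of $\W_{n,d}$, solve $gz_1^\pm-fz_2^\pm=1$, where $z_i^+$ are polynomials, and $\lambda^dz_1^-$, $\lambda^{n-d}z_2^-$ are polynomials in $\lambda^{-1}$. The forms
$$a_\pm=2(z_1^\pm\,\dd g-z_2^\pm\,\dd f)$$
satisfy $\dd\theta=a_\pm\wedge\theta$. Moreover, $z^--z^+=\hf T\,(f,g)$ for a Laurent polynomial $T$, and $a_+-a_-=T\theta$. We can normalize $T$ by adding multiples of $(f,g)$ to $z^\pm$.

Then $T$ is the torsion at this point, and $(f,z_1^+)$, $(g,z_2^+)$ is a splitting of $E_T$. Hence $d$ is determined by the web. Conversely, start from a splitting of an arbitrary $E_T$ and use its $z_i$ as $z_i^+$. We find that the torsion at $[f:g]$ is the given $T$.

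\paragraph{Reduction to the models.}
Let $\Theta=0$, so that $S=0$. Put $\bar b=\hf(b_++b_-)$. By \eqref{sc},
$$\dd b_+-\dd b_-=\dd T\wedge\bar a+T\bar b\wedge\theta,\qquad a_+\wedge b_+-a_-\wedge b_-=\bar a\wedge\dd T+T\theta\wedge\bar b .$$
Hence $\dd b_++a_+\wedge b_+=\dd b_-+a_-\wedge b_-$. The left side is polynomial and the right side is $O(\lambda^{-n})$, so both vanish. Together with \eqref{sc}, this says that the linear system
\begin{equation}\label{L}
\dd y=\hf a_+y+\theta z,\qquad \dd z=-\hf b_+y-\hf a_+z
\end{equation}
is completely integrable for every $\lambda\in\mathbb C$.

By \eqref{sc}, the pair $(y,\lambda^n(z+\hf Ty))$ solves the same system with $\lambda^{-n}\theta,a_-,\lambda^nb_-$ in place of $\theta,a_+,b_+$. These coefficients are holomorphic at $\lambda=\infty$. Therefore a solution whose initial value is a section of $E_T(k)$ remains a section of $E_T(k)$ at all nearby points.

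Take a splitting at $\pi(x)$ as initial data. We obtain solutions $(f,z_1)$ and $(g,z_2)$, with $f,g$ polynomials of degrees at most $n-d$ and $d$. The system is trace-free, so $gz_1-fz_2=1$ everywhere. Then \eqref{L} gives
$$g\,\dd f-f\,\dd g=\theta .$$
Since the $\theta_i$ form a coframe, $[f:g]$ is a local isomorphism onto $\W_{n,d}$. The image of $\pi(x)$ depends only on the chosen splitting of $E_T$ at that point.

If two germs have proportional torsions, rescale $\theta$ to make the torsions equal, and use the same splitting. Both webs are then isomorphic to the same germ of $\W_{n,d}$. Conversely, an isomorphism multiplies the torsion by a non-zero factor. Theorem \ref{zero} now follows from Theorem \ref{GZT}. \qed

\paragraph{Proof of Theorem \ref{nogo}.}
Let $\Xi$ be a natural $2$-form, and let $x$ be any point of a pencil with web $\W_{n,1}$. After changing the generators, we may assume that $g=\lambda$ at $\pi(x)$. Taking $z_2^+=-1/f(0)$ and $z^-=(\lambda^{-1},0)$ above, we see that $t(x)=(t_1,0,\dots,0)$ with $t_1\ne0$.

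Suppose that other generators $(\tilde P,\tilde Q)$ have torsion of the same form at $x$. By Theorem \ref{zero}, there is a local diffeomorphism $\phi$ that fixes $x$ and takes $(P,Q)$ to $(\tilde P,\tilde Q)$. It preserves the pencil, and hence $\Xi$. At $x$, the form $\phi^*\tilde\omega(\lambda)$ is a constant multiple of $\omega(\lambda)$. The constant is fixed by $\phi^*(\tilde t_1\tilde\omega_1)=t_1\omega_1$. We apply this three times, working at $x$.

For $(2P,2Q)$ we get $\phi^*\omega_j=\omega_j$. So $\dd\phi$ is the identity on $T_xM/\A$, and is multiplication by $2$ on $\A=\mathrm{span}(P\omega_j)$. Therefore $\Xi$ is a combination of the forms $\omega_i\wedge\omega_j$.

For $(P,2Q)$ we have $\tilde\omega_j=2^j\omega_j$ and $\tilde t_1=t_1/2$. So $\phi^*\omega_j=2^{1-j}\omega_j$, and $\Xi=\kappa\,\omega_0\wedge\omega_2$ for some number $\kappa$.

For $(P,P+Q)$ we have $\tilde\omega(\lambda)=\sum\lambda^j(1+\lambda)^{n-j}\omega_j$. Normalize $\xi^P-\xi^Q=t_1\omega_1$. Since $P\omega_0=0$ and $P\omega_1=-Q\omega_0$, we may take $\xi^{P+Q}=\xi^Q-t_1\omega_0$. Then
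$$\xi^P-\xi^{P+Q}=t_1\tilde\omega_1+(1-n)t_1\tilde\omega_0 .$$
Thus $\tilde t=t$ and $\phi^*\tilde\omega_j=\omega_j$. Invariance of $\Xi$ gives $\kappa\,\tilde\omega_0\wedge\tilde\omega_2=\kappa\,\omega_0\wedge\omega_2$. But
$$\tilde\omega_0\wedge\tilde\omega_2=\omega_0\wedge\omega_2+(n-1)\,\omega_0\wedge\omega_1 ,$$
so $\kappa=0$. \qed

\section{Proof of Theorem \ref{high}}\label{pf3}
\paragraph{Part 1.}
By Proposition \ref{slice}, the curvature is zero if and only if $\Res Z$ vanishes identically in $p=\sum_{k=0}^{n-1}p_k\lambda^k$. Put $\tau_j=0$ for $j\notin[1,n-1]$. Then
$$\Res Z=\sum_{k,l=0}^{n-1}p_kp_l\big(S_{k+l+1}-\hf\Gamma_{kl}\big),\qquad \Gamma_{kl}=\sum_{i\le k}[\tau_i,\tau_{k+l+1-i}].$$
Skew-symmetry of the bracket gives $\Gamma_{kl}=\Gamma_{lk}$ and $\Gamma_{0,l}=\Gamma_{n-1,l}=0$. So the condition is $2S_{k+l+1}=\Gamma_{kl}$ for all $k,l$. Every value of $k+l$ is attained with $k=0$ or $k=n-1$. Hence the condition is equivalent to $S=0$ and $\Gamma=0$. Finally, $[\tau_k,\tau_{l+1}]=\Gamma_{kl}-\Gamma_{k-1,l+1}$.

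\paragraph{Part 2.}
If $S=0$, then separating powers of $\lambda$ in \eqref{s2} gives
\begin{equation}\label{closed}
b_+=[T,\bar a]_{\ge0},\qquad b_-=-[T,\bar a]_{\le-n},\qquad \dd\tau_j=-[T,\bar a]_{-j}.
\end{equation}
On the principal $\mathrm{GL}(W)$-bundle of all choices of $\theta$, the forms $(\theta,\beta)$ are a coframe. Equations \eqref{s1}, \eqref{beta}, \eqref{dbeta} and \eqref{closed} express $\dd\theta$, $\dd\beta$ and $\dd\tau$ in this coframe, with coefficients that are universal polynomials in $\tau$.

Pass to exponential coordinates of the coframe. Along each ray, $\tau$ and the coefficients of the coframe satisfy a universal system of ordinary differential equations. So they are determined by the initial value of $\tau$. This is Cartan's uniqueness argument. The resulting equivalence preserves $\theta$, so it descends to the webs. The flat web has $\tau=0$, and Theorem \ref{GZT} gives the last assertion.

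\paragraph{Part 3.}
First let $n=2$. Write $T=\tau\lambda^{-1}$, $e=\ad_\tau$, $\alpha=\beta+\hf e\theta_1$ and $D=\dd-[\alpha,\cdot\,]$. Then $a_+=\alpha+\hf e\theta_1+\lambda e\theta_2$, and \eqref{s1}, \eqref{closed} give
$$D\tau=0,\qquad b_+=\hf e^2\theta_2,\qquad D\theta_2=\hf[e\theta_2,\theta_1].$$
Consequently,
$$\dd b_+-[a_+,b_+]=\tfrac14\big([e^3\theta_2,\theta_1]+[e^2\theta_2,e\theta_1]+[e\theta_2,e^2\theta_1]\big)-\hf\lambda[e\theta_2,e^2\theta_2].$$
Differentiating the first equation in \eqref{s2} shows that this form is annihilated by $[\,\cdot\,,\theta]$. By the proof of Proposition \ref{str}, it lies in the image of that operator, so it vanishes on $\ker\theta(\lambda)$. There $\theta_1$ and $\theta_2$ take arbitrary values.

The last term thus gives $[e^2w,ev]+[ew,e^2v]=0$ for all $v,w\in W$. The first term then gives $[e^3w,v]=0$. Hence $e^3w=0$.

In terms of the product, $ew=-2zw$ and $e^2w=-2z^2w+4z(zw)$. The equation $e^3w=0$ reads
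\begin{equation}\label{J}
z^3w-z^2(zw)-2z(z^2w)+2z(z(zw))=0 .
\end{equation}
Setting $w=z$ gives $z^3z=z^2z^2$, whose linearization is
$$z^3w+z(z^2w)+2z(z(zw))-4z^2(zw)=0 .$$
Subtracting this from \eqref{J} yields the Jordan identity $z^2(zw)=z(z^2w)$.

Now let $n>2$, and let $q$ have degree $n-2$ and simple real roots. On a common leaf of the corresponding foliations, $\theta/q$ defines a web of type $(2,r)$. It has zero curvature, since its generic slices are slices of the original web. By \eqref{s1}, its torsion is $\Res(qT)$. These elements fill an open subset of the span of the $\tau_j$. The Jordan identity is polynomial in the product, so it holds on the whole span.

\paragraph{Part 4.}
Let $\h=W\oplus\h_0\oplus\h_1$ be the generated algebra. Note that $\h_1$ is abelian. Treat $\tau_j\in\h_1$ as independent variables, and $\theta,\beta$ as independent $1$-forms, with $\beta$ valued in $\h_0$. Define $a_\pm$, $b_\pm$ and a derivation $\dd$ by \eqref{s1}, \eqref{beta}, \eqref{dbeta} and \eqref{closed}.

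We claim that $\dd^2=0$. Put $\zeta_\pm=\theta+a_\pm+b_\pm$ and $\Phi_\pm=\dd\zeta_\pm-\hf[\zeta_\pm,\zeta_\pm]$. Then
$$\zeta_+=\exp(\ad_T)\zeta_-+\dd T,\qquad \Phi_+=\exp(\ad_T)\Phi_-+\dd^2T .$$
The $W$-components of $\Phi_\pm$ vanish by \eqref{s1}. So their $\h_0$-components are equal, hence independent of $\lambda$, hence zero by \eqref{dbeta}. What remains is $\Phi_+-\Phi_-=\dd^2T$. Its three terms involve disjoint sets of powers of $\lambda$, so each vanishes. The Jacobi identity now gives $\dd^2\zeta_\pm=0$, proving the claim.

We use Cartan's existence theorem \cite[Appendix A]{Br}. It states that if equations expressing the differentials of a coframe and of finitely many functions through these same objects formally satisfy $\dd^2=0$, then they are realized on a manifold, with any prescribed initial value of the functions. Restrict such a realization to a transversal to the foliation $\theta_0=\dots=\theta_n=0$. We obtain a web with the prescribed torsion at a point, with $S=0$, and with commuting $\tau_j$. By part 1, it has zero curvature.

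\paragraph{Part 5.}
For a Jordan algebra $W$, the constant fields and the field $z\mapsto z^2$ generate a Lie algebra of vector fields of degree at most two. This is the Tits--Kantor--Koecher construction \cite{Ko}. In the non-unital case, one adjoins a unit and restricts the fields to $W$. The assertion now follows from parts 2, 3 and 4. \qed

\end{document}
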